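\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\def\A{\mathcal A}
\def\U{\mathcal U}
\def\Sp{\mathcal S}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\hS{\widehat\Sigma}
\def\hy{\hat y}
\def\pr{\mathrm{pr}}
\def\ini{\operatorname{in}}
\def\val{\operatorname{val}}

\title{On the images of specialisations of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Setting some initial variables equal to $1$ maps a cluster algebra into the upper cluster algebra of the remaining seed. For all skew-symmetrisable seeds, we show that the extremal components of a cluster variable are sent to cluster monomials. When the remaining seed comes from a surface, or is of finite, affine or elliptic type $E$, we determine the ring generated by all possible images, for arbitrary coefficients. We deduce that, for a connected skew-symmetric seed of full rank and of finite mutation type other than $X_6$, all specialisations onto it are rooted cluster morphisms exactly when its cluster algebra and its upper cluster algebra coincide. For almost all quivers of each rank, this happens exactly when the quiver is acyclic.
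\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Assem, Dupont and Schiffler organised cluster algebras with non-invertible coefficients into a category, whose arrows are the \emph{rooted cluster morphisms} \cite{ADS}. The basic candidates for surjections in this category are the \emph{specialisations}: one deletes a vertex from a seed and sets its variable equal to $1$. They treated specialisations for marked surfaces with boundary coefficients and, over $\mathbb Q$, for mutation-acyclic seeds \cite[Theorems 6.11 and 6.13]{ADS}. They asked whether the image always lies in the cluster algebra $\A(\Sigma)$ of the remaining seed $\Sigma$ \cite[Problem 6.16]{ADS}.

By the Laurent phenomenon, the image lies in the upper cluster algebra $\U(\Sigma)$, so the equality $\A(\Sigma)=\U(\Sigma)$ is sufficient. This is the mechanism behind Muller's treatment of deletion and freezing \cite[\S 3]{Mu1}; he also found a freezing which is not a localisation \cite[Proposition 11.12]{Mu1}. Surjective rooted cluster morphisms were studied further in \cite{CZ,HLY}, and the effect of non-invertible coefficients on the equality $\A=\U$ in \cite{BMS}. A quiver with four vertices shows that some hypothesis is needed (Example \ref{ex:markov}). The questions that interest us are which elements of $\U(\Sigma)$ are reached by specialisations, and whether the sufficient condition is necessary. We fix $\Sigma$ and put no restriction on the larger seed or on the number of specialised variables.

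Our first result holds for all skew-symmetrisable seeds. Split a cluster variable according to the degrees of its $F$-polynomial in the deleted directions. Then every extremal component specialises to a cluster monomial of $\Sigma$ (Theorem \ref{thm:extremal}). The component of degree zero is Qin's freezing operator. He obtained that case from scattering diagrams and asked for another approach \cite{Q2}; our proof is an elementary induction on mutations. A related result of Li and Pan identifies faces of Newton polytopes of cluster variables with Newton polytopes from auxiliary cluster algebras \cite{LP}.

Our main result computes the ring generated by all images when $\Sigma$ comes from a surface or is of finite, affine or elliptic type $E$, with arbitrary frozen variables. This ring is obtained by adjoining the loop elements to $\A(\Sigma)$ (Theorem \ref{thm:hull}). In full rank it is all of $\U(\Sigma)$, and it is the image of a single cluster algebra, except for closed surfaces with one puncture. For those surfaces it is strictly smaller than $\U(\Sigma)$. The proof relies on the work of Mandel and Qin \cite{MQ} and of Cheung, Magee, Mandel and Muller \cite{CMMM} on theta functions.

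It follows that the condition $\A(\Sigma)=\U(\Sigma)$ is necessary and sufficient for connected skew-symmetric seeds of full rank and finite mutation type, apart from the class $X_6$, which we leave open (Theorem \ref{thm:finite}). We prove the same for seeds of rank two and infinite type, and for almost all quivers of any given rank. In these two cases the condition is mutation-acyclicity (Theorems \ref{thm:ranktwo} and \ref{thm:large}). We do not settle necessity for arbitrary seeds (Problem \ref{prob}).

Section \ref{sec:hull} introduces the ring of images. Sections \ref{sec:extremal} and \ref{sec:theta} bound it from above for every seed, and Section \ref{sec:surfaces} computes it for surfaces and in type $E$. Section \ref{sec:absorbing} contains the necessary and sufficient conditions.

\section*{Notations}

Seeds $\Sigma=(\mathbf x,\mathbf{ex},B)$ are as in \cite{ADS}, and they are finite. Thus $B=(b_{ij})$ is a square matrix with $d_ib_{ij}=-d_jb_{ji}$ for some positive integers $d_i$, and frozen variables are \emph{not} inverted. The \emph{principal part} is $B[\mathbf{ex}]$. The seed has \emph{full rank} if the exchangeable rows of $B$ are linearly independent. A skew-symmetric matrix is viewed as a quiver with $b_{ij}$ arrows $i\to j$ when $b_{ij}>0$. The seed is \emph{acyclic} if no oriented cycle remains once the arrows between frozen vertices are removed; cycles through frozen vertices do count.

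The \emph{upper cluster algebra} $\U(\Sigma)$ consists of the elements which, in every cluster, are Laurent in the exchangeable variables and polynomial in the frozen ones. We write $\U^\circ(\Sigma)$ for its version with inverted frozen variables. A non-zero element of $\U^\circ(\Sigma)$ is \emph{normalised} if it is polynomial in the frozen variables and divisible by none of them. This does not depend on the cluster. Cluster monomials may contain frozen factors.

For exchangeable $k$, put $\hy_k=\prod_l x_l^{b_{kl}}$. Every exchangeable cluster variable is normalised and has the form $x^gF(\hy)$, where $x^g$ is a Laurent monomial and the $F$-polynomial $F$ has non-negative coefficients and does not depend on the frozen vertices \cite{FZ,GHKK}.

The seed $\Sigma^\pr$ is obtained by adding a frozen vertex $k^\circ$ and an arrow $k\to k^\circ$ for each exchangeable $k$. In every seed mutation-equivalent to $\Sigma^\pr$, the $\hy_k$ are part of a basis of the group of Laurent monomials, because mutation multiplies the matrix of exchangeable rows on both sides by unimodular matrices.

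\section{Extensions and specialisations}\label{sec:hull}

\subsection{The specialisation hull}

An \emph{extension} of $\Sigma$ is a seed $\hS$ which has $\Sigma$ as a full subseed. The \emph{specialisation} $\sigma$ sets the variables of $\hS$ outside $\Sigma$ equal to $1$. It commutes with mutations at vertices of $\Sigma$. Hence $\sigma(\A(\hS))$ contains $\A(\Sigma)$, and $\sigma$ is a surjective ideal rooted cluster morphism onto $\A(\Sigma)$ exactly when these two rings are equal; compare \cite[Proposition 6.10]{ADS}.

\begin{defi}[Specialisation hull]
The \emph{specialisation hull} $\Sp(\Sigma)$ is the ring generated by the images $\sigma(\A(\hS))$, for all extensions $\hS$ of $\Sigma$. The seed $\Sigma$ is \emph{absorbing} if $\Sp(\Sigma)=\A(\Sigma)$.
\end{defi}

\begin{lem}\label{lem:basic}
Let $\Sigma$ be a seed.
\begin{enumerate}
\item We have $\A(\Sigma)\subset\Sp(\Sigma)\subset\U(\Sigma)$, and mutating $\Sigma$ does not change $\Sp(\Sigma)$.
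\item The specialisation from $\Sigma^\pr$ to $\Sigma$ maps $\Sp(\Sigma^\pr)$ onto $\Sp(\Sigma)$.
\item The images of finitely many skew-symmetric extensions lie in the image of a single one.
\end{enumerate}
\end{lem}

\begin{proof}
Every sequence of mutations of $\Sigma$ lifts to any extension. With the Laurent phenomenon, this gives (1). An extension of $\Sigma^\pr$ is an extension of $\Sigma$, and the vertices $k^\circ$ can be added to any extension of $\Sigma$. This gives (2). For (3), take the union of the extensions along $\Sigma$, with no arrows between their sets of new vertices. It is an extension of each of them.
\end{proof}

\subsection{Elements attached to multiple arrows}

Let $\Sigma$ be skew-symmetric, with exchangeable vertices $1,2$ such that $b_{12}=n\geq2$. Write the exchange relations as
$$x_1x_1'=Px_2^n+Q,\qquad x_2x_2'=P'x_1^n+Q',$$
where $P,Q,P',Q'$ are monomials in the other variables. Put $G=\gcd(Q,Q')$ and
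\begin{equation}\label{eq:E}
E=\frac{P'Q\,x_1^n+PQ'\,x_2^n+QQ'}{G\,x_1x_2}.
\end{equation}
Elements of this kind were used in \cite{BFZ,LLM} to separate $\A$ from $\U$ in rank three.

\begin{lem}\label{lem:E}
The element $E$ lies in $\sigma(\A(\hS))$ for a skew-symmetric extension $\hS$ with one new vertex.
\end{lem}

\begin{proof}
Add an exchangeable vertex $0$, one arrow $0\to1$ and $n-1$ arrows $2\to0$. Mutation at $0$ produces $u=(x_1+x_2^{n-1})/x_0$ and leaves a single arrow $1\to2$. The exchange binomials at $1$ and $2$ become $Pux_2+Q$ and $P'u^{n-1}x_1+Q'$. Mutating next at $1$ and then at $2$ gives the cluster variable
$$z=\frac{P'Q\,u^{n-1}x_1+PQ'\,ux_2+QQ'}{G\,x_1x_2}.$$
When $x_0=1$, both $u^{n-1}x_1-x_1^n$ and $ux_2-x_2^n$ are divisible by $x_1x_2$. So $\sigma(z)-E$ is a polynomial in the initial variables.
\end{proof}

\begin{exmp}\label{ex:markov}
For the coefficient-free Markov quiver, the construction gives
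$$\sigma(z)=\frac{x_1^2+x_2^2+x_3^2}{x_1x_2}+2.$$
This element has degree $0$, whereas all cluster variables have degree $1$. Hence it is not in $\A(\Sigma)$.
\end{exmp}

\section{Extremal components of cluster variables}\label{sec:extremal}

Let $\hS$ be any extension of any seed $\Sigma$. Let $I$ be the set of exchangeable vertices of $\Sigma$, and $I\sqcup J$ that of $\hS$. For a cluster variable $z=x^gF(\hy)$ of $\hS$, write
$$F=\sum_{e\in\Z_{\geq0}^J}y_J^e\,F_e(y_I),\qquad z_e=x^g\,\hy_J^e\,F_e(\hy_I).$$

\begin{defi}[Extremal components]
The $z_e$ are the \emph{components} of $z$. A component $z_e$ is \emph{extremal} if $e$ is a vertex of the convex hull of $\{e' \mid F_{e'}\neq0\}$.
\end{defi}

\begin{theorem}\label{thm:extremal}
If $z_e$ is extremal, then $\sigma(z_e)$ is a cluster monomial of $\A(\Sigma)$.
\end{theorem}

\begin{proof}
We may replace $\hS$ by $\hS^\pr$. Choose $\theta\in\R^J$, with coordinates linearly independent over $\mathbb Q$, which attains its minimum on the above polytope only at $e$. Give the initial variables real degrees $\nu$ such that $\nu(\hy_i)=0$ for $i\in I$ and $\nu(\hy_j)=\theta_j$ for $j\in J$. Let $\ini(f)$ be the homogeneous part of lowest degree of a non-zero Laurent polynomial $f$, and extend $\ini$ multiplicatively to rational functions. Then $\ini(z)=z_e$.

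Call a seed \emph{inner} if it is obtained from $\hS$ by mutations in $I$. By induction on mutations, the variables of an inner seed $s$ are homogeneous, and $\hy_{i,s}$ and $\hy_{j,s}$ still have degrees $0$ and $\theta_j$. Consequently, for $0\neq f\in\A(\hS)$,
\begin{equation}\label{eq:inner}
\ini(f)\text{ is a Laurent polynomial in every inner cluster.}
\end{equation}

For a seed $t$, let $\Lambda_t$ be the group of Laurent monomials in its variables, and consider the form of \cite{GSV},
$$\omega_t=\sum_{k<l}d_kb_{kl}^t\;x_{k,t}\wedge x_{l,t}\in{\textstyle\bigwedge^2}\Lambda_t.$$
In additive notation, its contraction with the $k$-th coordinate is $d_k\hy_{k,t}$. Let $t'=\mu_kt$, with exchange relation $x_{k,t}x_{k,t'}=M^++M^-$ and $\hy_{k,t}=M^+/M^-$. Let $\phi^\pm:\Lambda_{t'}\to\Lambda_t$ send $x_{k,t'}$ to $M^\pm/x_{k,t}$ and fix the other variables. If $\omega_t=d_k\,x_{k,t}\wedge(M^+-M^-)+\omega_0$, then matrix mutation reads
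$$\omega_{t'}=d_k\,x_{k,t'}\wedge(M^--M^+)+d_k\,M^-\wedge M^++\omega_0.$$
So both isomorphisms $\phi^\pm$ send $\omega_{t'}$ to $\omega_t$.

\smallskip
\emph{Claim. For every seed $t$ mutation-equivalent to $\hS$, there is an inner seed $s$ such that $\ini$ is an isomorphism $\Lambda_t\to\Lambda_s$ sending $\omega_t$ to $\omega_s$.}
\smallskip

This holds for $t=\hS$. Assume it for $t$ and $s$, and let $t'=\mu_kt$. If $\ini(M^+)$ and $\ini(M^-)$ have different degrees, then $\ini$ coincides on $\Lambda_{t'}$ with one of the maps $\ini\circ\phi^\pm$, and the same $s$ works.

Suppose that they have the same degree. Then $u=\ini(\hy_{k,t})\in\Lambda_s$ has degree $0$, and
\begin{equation}\label{eq:inmut}
\ini(x_{k,t})\,\ini(x_{k,t'})=\ini(M^-)\,(1+u).
\end{equation}
In particular the $\ini(x_{l,t'})$ are algebraically independent. So the initial form of a Laurent polynomial in the $x_{l,t'}$ is a Laurent polynomial in the $\ini(x_{l,t'})$.

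Let $\lambda:\Lambda_s\to\Z$ be the exponent of $\ini(x_{k,t})$ in the basis $(\ini(x_{l,t}))_l$. It vanishes on the frozen variables of $\hS$. A variable $x$ of $s$ is Laurent in the cluster of $t'$ and equals $\ini(x)$, so it is Laurent in the $\ini(x_{l,t'})$. By \eqref{eq:inmut} it is also a Laurent monomial in these elements times $(1+u)^{\lambda(x)}$. Therefore $\lambda(x)\geq0$.

Contracting the equality $\ini(\omega_t)=\omega_s$ with $\lambda$ gives, in additive notation,
\begin{equation}\label{eq:contract}
d_k\,u=\sum_{i\in I\sqcup J}d_i\,\lambda(x_{i,s})\,\hy_{i,s}.
\end{equation}
Taking degrees, we get $\sum_{j\in J}d_j\lambda(x_{j,s})\theta_j=0$. Hence $\lambda(x_{j,s})=0$ for all $j\in J$, and so $\lambda(x_{i,s})>0$ for some $i\in I$.

By \eqref{eq:inner}, applied to the inner neighbours of $s$, each monomial $\ini(x_{l,t})$ has non-negative exponents at the vertices of $I$. For $l\neq k$ it is killed by $\lambda$, so it does not involve $x_{i,s}$. These monomials generate $\ker\lambda$. Thus $\lambda$ is the exponent of $x_{i,s}$, and \eqref{eq:contract} becomes $d_ku=d_i\hy_{i,s}$. Both $u$ and $\hy_{i,s}$ are primitive, so $u=\hy_{i,s}$.

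Put $s'=\mu_is$. Comparing \eqref{eq:inmut} with the exchange relation at $i$ in $s$, we see that $\ini(x_{k,t'})$ is $x_{i,s'}$ times an element of $\ker\lambda$. We also see that $\phi^-\circ\ini=\ini\circ\phi^-$ on $\Lambda_{t'}$, where the first $\phi^-$ is the map $\Lambda_{s'}\to\Lambda_s$. This proves the claim for $t'$ and $s'$.

Now take $t$ containing $z$. Then $z_e$ is a Laurent monomial in an inner cluster. Its exponents in $I$ are non-negative by \eqref{eq:inner}. Its frozen exponents are non-negative because $z_e$ is polynomial in the frozen variables and the exchangeable cluster variables are normalised. Finally, $\sigma$ sends an inner cluster to a cluster of $\A(\Sigma)$ together with some $1$'s.
\end{proof}

\begin{corol}
If $F$ has degree at most $1$ in each $y_j$ with $j\in J$, then $\sigma(z)$ is a sum of cluster monomials of $\A(\Sigma)$.
\end{corol}

\begin{proof}
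Every point of a subset of $\{0,1\}^J$ is a vertex of its convex hull.
\end{proof}

The bound is optimal, since the variable of Example \ref{ex:markov} has degree $2$ in $y_0$.

\begin{corol}\label{cor:grading}
Suppose that the variables of $\Sigma$ are graded so that every $\hy_i$ has degree $0$ and every cluster variable, frozen or not, has non-negative degree. Then no element of $\Sp(\Sigma)$ has a term of negative degree.
\end{corol}

\begin{proof}
Each non-zero $\sigma(z_e)$ is homogeneous, and its degree is an affine function of $e$. By Theorem \ref{thm:extremal}, this function is non-negative at the vertices of the polytope.
\end{proof}

\section{Specialisations and theta functions}\label{sec:theta}

\subsection{Known properties}

For a seed of full rank, Gross, Hacking, Keel and Kontsevich attach a \emph{theta function} $\vartheta_g=x^gF_g(\hy)$ to each Laurent monomial $x^g$ \cite{GHKK}. The power series $F_g$ has constant term $1$ and non-negative integer coefficients. It depends only on the principal part and on the exchangeable coordinates of $g$. Cluster monomials are theta functions, and the structure constants are non-negative. The theta functions which are Laurent polynomials lie in $\U^\circ$, and their set is invariant under mutation. For a seed which is not of full rank, we obtain polynomial theta functions by specialising those of $\Sigma^\pr$.

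For an integral linear form $v$ on exponents, let $\val_v(f)$ be the minimum of $v$ on the support of $f$. We use the following results.
\begin{enumerate}
\item[(T1)] If $\Sigma$ has full rank and admits a reddening sequence, then all theta functions are Laurent polynomials, and they form a $\Z$-basis of $\U^\circ(\Sigma)$; see \cite{GHKK} and \cite[Appendix A]{Q1}. Such a sequence exists for every connected mutation-finite quiver, except those of type $X_7$ and those of closed surfaces with one puncture \cite{Mi}.
\item[(T2)] For a finite combination of polynomial theta functions, $\val_v(\sum c_g\vartheta_g)=\min_{c_g\neq0}\val_v(\vartheta_g)$. This remains true without the full rank assumption \cite[Theorem 1.1(1) and \S1.3]{CMMM}. In particular, the Newton polytope of the sum contains that of each $\vartheta_g$ which occurs.
\item[(T3)] Under the hypotheses of (T1), the function $g\mapsto\val_v(\vartheta_g)$ is the tropicalisation of a mirror theta function \cite[Theorem 1.1(2)]{CMMM}. The latter is again a Laurent polynomial, so this function is a minimum of finitely many rational linear forms. We only need this for skew-symmetric seeds.
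\end{enumerate}

\subsection{Positivity of specialisations}

The next statement combines Muller's restriction of scattering diagrams \cite{Mu3} with the atomicity argument of \cite{Ma}.

\begin{prop}\label{prop:positive}
Let $z$ be a cluster variable of an extension $\hS$ of any seed $\Sigma$. Then $\sigma(z)$ is a finite sum of theta functions of $\Sigma$, each of which lies in $\U(\Sigma)$.
\end{prop}

\begin{proof}
Replace $\hS$ by $\hS^\pr$, and let $\Sigma^\dagger$ be obtained from it by freezing $J$. Let $\mathfrak D$ and $\mathfrak D^\dagger$ be the two scattering diagrams. By uniqueness of consistent completions, $\mathfrak D^\dagger$ is equivalent to the set of walls of $\mathfrak D$ whose normal vector is supported in $I$. It is invariant under translations in the directions of $J$.

By triangularity, there is a formal expansion $z=\sum_h c_h\vartheta^\dagger_h$ in the theta functions of $\Sigma^\dagger$. Fix $h$, and work modulo a sufficiently high order in the $\hy_k$. Then $c_h$ is the coefficient of $x^h$ in the transport of $z$ through $\mathfrak D^\dagger$, along a path from the positive chamber to a generic point close to $h$; see \cite[proof of Proposition 6.4]{GHKK} or \cite{Ma}.

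Add a large positive constant to the $J$-coordinates of this path. The transport through $\mathfrak D^\dagger$ does not change. Only finitely many other walls of $\mathfrak D$ matter at this order, and their normal vectors are non-negative with non-zero $J$-part, so the new path misses them. Thus the transport agrees with the transport through $\mathfrak D$. The latter has non-negative coefficients, since $z$ is a theta function of $\mathfrak D$. Hence $c_h\geq0$.

No cancellation can now occur, so each $\vartheta_h^\dagger$ with $c_h\neq0$ is supported in the support of $z$. There are therefore finitely many of them, and they are Laurent polynomials, polynomial in the frozen variables of $\Sigma$. It remains to apply $\sigma$.
\end{proof}

\section{Specialisations onto seeds from surfaces and of type $E$}\label{sec:surfaces}

From now on $\Sigma$ is skew-symmetric, while its extensions remain arbitrary. We say that $\Sigma$ is of \emph{surface type} if its principal part comes from a triangulation of a connected marked surface. It is of \emph{type $E$} if its principal part is of mutation type $E_m$, $\widetilde E_m$ or $E_m^{(1,1)}$, with $m\in\{6,7,8\}$. No condition is imposed on the frozen vertices.

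\subsection{Loop elements}

\begin{defi}[Loop elements]
In surface type, let $\gamma$ be a simple closed curve which bounds no disc with at most one puncture. Its \emph{loop element} $L_\gamma$ is the normalised element $x^gF_\gamma(\hy)$ given by the band graph formula \cite{MSW,MQ}. It does not depend on the triangulation. In type $E$, the \emph{loop elements} are the elements \eqref{eq:E} attached to double arrows between exchangeable vertices, in all seeds mutation-equivalent to $\Sigma$. In both cases, $\mathcal L$ denotes the set of loop elements.
\end{defi}

The proof of the next lemma finds a loop element as the middle component of a cluster variable. This phenomenon is familiar from Baxter operators \cite{SS}. Here we also have to control every frozen variable.

\begin{lem}\label{lem:loop}
Every loop element lies in $\sigma(\A(\hS))$ for a skew-symmetric extension $\hS$ with one new vertex.
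\end{lem}

\begin{proof}
In type $E$ this is Lemma \ref{lem:E}. In surface type, we cut out a subsurface $S_0$ as in \cite{MQ}. If $\gamma$ can be joined to a marked point on each of its sides, a neighbourhood of $\gamma$ and of two such paths is an annulus $S_0$ with one marked point on each boundary component. Otherwise $\gamma$ bounds a subsurface of positive genus without marked points. Enlarging it along a path to a marked point gives an unpunctured surface $S_0$ with one boundary component and one marked point. In both cases $\gamma$ is parallel to a boundary component $\alpha$ of $S_0$ carrying a single marked point $m$.

After mutating, we may assume that $\Sigma$ corresponds to an ideal triangulation which restricts to a triangulation of $S_0$. Let $I_0$ be the set of internal arcs of $S_0$, and call the other variables of $\Sigma$ \emph{external}. Let $\tau_1,\dots,\tau_r\in I_0$ be the arcs met, possibly with repetition, when turning around $m$ from one end of $\alpha$ to the other. These are the arcs crossed by $\gamma$, and $\alpha,\tau_1,\tau_r$ bound a triangle. For a suitable direction of turning, the band graph formula gives
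$$F_\gamma=\sum_{j=0}^r y_{\tau_1}\cdots y_{\tau_j}.$$
Moreover $L_\gamma$ is polynomial in the external variables. Up to monomials in these variables, its first and last terms are $\eta$ and $\eta^{-1}$, where $\eta=x_{\tau_r}/x_{\tau_1}$.

Define $\hS$ by adding an exchangeable vertex $0$ with arrows $\tau_1\to0\to\tau_r$ and no others, so that $\hy_0=\eta$. The full subquiver on $I_0\cup\{0\}$ is that of the surface obtained by gluing a triangle to $S_0$ along $\alpha$, with $0$ corresponding to $\alpha$. In this surface, consider the arc which starts and ends at the new marked point and goes once around its boundary component. It crosses the fan $\alpha,\tau_1,\dots,\tau_r,\alpha$. By the snake graph formula, the corresponding cluster variable of $\hS$ is
$$z=\frac{\mu}{x_0}\left(1+\eta\,F_\gamma(\hy)+\eta^2\,\hy_{\tau_1}\cdots\hy_{\tau_r}\right),$$
where $\mu$ is a Laurent monomial in the external variables. Since $z$ is reached by mutations in $I_0\cup\{0\}$, it is polynomial in the external variables and divisible by none of them.

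The three summands give $\sigma(z)=\mu+L+\mu'$, where $\mu$ and $\mu'$ are monomials in the external variables. So $L$ lies in the image of $\sigma$. The first and last terms of $L$ are $\mu\eta$ and $\mu'\eta^{-1}$. An external variable dividing $L$ would therefore divide $z$, so there is none. As $L_\gamma/L$ is a Laurent monomial in the external variables, it must be a monomial, and $L_\gamma$ lies in the image too.
\end{proof}

\subsection{Computation of the hull}

\begin{theorem}\label{thm:hull}
Let $\Sigma$ be of surface type or of type $E$, with arbitrary frozen vertices.
\begin{enumerate}
\item We have $\Sp(\Sigma)=\A(\Sigma)[\mathcal L]$.
\item Suppose that $\Sigma$ does not come from a closed surface with one puncture. Then $\Sp(\Sigma)=\sigma(\A(\hS))$ for a single extension $\hS$. If moreover $\Sigma$ has full rank, or is locally acyclic in the sense of \cite{Mu1}, then $\Sp(\Sigma)=\U(\Sigma)$.
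\item If $\Sigma$ comes from a closed surface with one puncture, then $\A(\Sigma)\subsetneq\Sp(\Sigma)\subsetneq\U(\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:loop} gives $\A(\Sigma)[\mathcal L]\subset\Sp(\Sigma)$. By Lemma \ref{lem:basic}(2), we may replace $\Sigma$ by $\Sigma^\pr$ in Steps 1 to 4.

\emph{Step 1: surfaces.} Let $Y$ be the product of the first term $x^g$ and the last term of $L_\gamma$. It is a monomial in the frozen variables. Define
$$T_0=2,\qquad T_1=L_\gamma,\qquad T_{k+1}=L_\gamma T_k-YT_{k-1}.$$
For $k\geq1$ the element $T_k$ is normalised. Indeed, if a frozen variable $p$ divides $Y$, then $T_k\equiv L_\gamma^k$ modulo $p$; otherwise the term $x^{kg}$ of $T_k$ is free of $p$.

A \emph{bracelet} is a product of tagged arcs and of elements $T_k$ over a weighted family of compatible curves. The $g$-vectors of such families exhaust $\Z^{\mathbf{ex}}$ \cite{FT}. By the main theorem of \cite{MQ}, every bracelet is a theta function, unless it contains a notched arc of the once-punctured torus.

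Suppose that the surface is not closed with one puncture. Then all tagged arcs are cluster variables, so every normalised theta function lies in $\A(\Sigma)[\mathcal L]$. A theta function in $\U(\Sigma)$ is a monomial multiple of a normalised one. Hence (T1) and (T2) give $\U(\Sigma)=\A(\Sigma)[\mathcal L]$, which implies (1). This argument applies to every such seed of full rank.

\emph{Step 2: closed surfaces with one puncture.} Give the exchangeable variables degree $1$ and the frozen ones degree $0$. All exchange monomials have degree $2$. So the cluster variables attached to plain arcs, which are all the exchangeable ones, have degree $1$. Loop elements have degree $0$, and notched arcs have degree $-1$. Since plain and notched arcs are incompatible, the theta functions of non-negative degree are the bracelets without notched arcs, up to frozen factors. Proposition \ref{prop:positive} and Corollary \ref{cor:grading} now give (1).

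For any choice of frozen vertices, the degree $0$ part of $\A(\Sigma)$ consists of polynomials in the frozen variables, so it contains no loop element. Normalised notched arcs lie in $\U(\Sigma)$ \cite{MQ}, but not in $\Sp(\Sigma)$ by Corollary \ref{cor:grading}. This proves (3).

\emph{Step 3: type $E$.} By (T1) and (T2), it suffices to show that every normalised theta function $\vartheta_g$ lies in $\A(\Sigma)[\mathcal L]$. Let $n=|\mathbf{ex}|$. Let $\mathcal C$ be the cluster category over $\mathbb C$ of the Dynkin quiver, affine quiver or tubular weighted projective line which corresponds to $\Sigma$. Its cluster-tilting objects are connected by mutations \cite{BMRRT,BKL}.

Take a very general object $X$ whose index corresponds to $g$. Its cluster character $b=x^gF_X(\hy)$ lies in $\U^\circ(\Sigma)$. In the seed of any cluster-tilting object $T'$, it is a Laurent monomial times the $F$-polynomial of $\operatorname{Ext}^1_{\mathcal C}(T',X)$; see \cite{Pl} and \cite[Lemma 5.2]{DWZ}. By the canonical decomposition \cite{DF,Pl}, the indecomposable summands of $X$ are very general for their own indices, and there are no extensions between different summands. A non-rigid summand has no dense orbit in its space of presentations. Only countably many indecomposables lie outside the homogeneous tubes, so such a summand lies in a homogeneous tube.

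If $X$ is rigid, then $\vartheta_g$ is a cluster monomial. Otherwise $X=R\oplus H$, with $R$ rigid and $H\neq0$ a sum of objects in homogeneous tubes. An object of a homogeneous tube has extensions with every indecomposable outside its tubular family, so all summands of $X$ lie in one family. Complete the summands of $R$ to a maximal rigid object $R'$ of this family. It has $n-2$ summands, and $\operatorname{Ext}^1_{\mathcal C}(R',X)=0$. Complete $R'$ to a cluster-tilting object $T'$ by two summands, labelled $1$ and $2$.

In the seed of $T'$, the element $b$ is a Laurent monomial times a polynomial in $\hy_1,\hy_2$. By triangularity $\vartheta_g$ occurs in the expansion of $b$, so (T2) shows that $\vartheta_g$ has the same form. It has no pole along another exchangeable variable $x_j$, since the coefficient of a negative power of $x_j$ would be divisible by $1+\hy_j$. Hence $\vartheta_g\in\U(\Sigma_2)$, where $\Sigma_2$ is obtained from this seed by freezing all vertices except $1$ and $2$. As $|b_{12}|\leq2$, the seed $\Sigma_2$ comes from a once-punctured digon, a pentagon or an annulus. In the last case its only loop element is \eqref{eq:E}, and in the other two it has none. Step 1 gives $\U(\Sigma_2)\subset\A(\Sigma)[\mathcal L]$, as required.

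\emph{Step 4: a single extension.} We exclude closed surfaces with one puncture, so that $\Sp(\Sigma)=\U(\Sigma)$ by Steps 1 and 3. By Lemmata \ref{lem:loop} and \ref{lem:basic}(3), it is enough to show that this ring is finitely generated. We use a Gordan argument in the spirit of \cite[\S8]{GHKK}.

The order of $\vartheta_g$ along each frozen variable is piecewise linear in $g$, by (T3). So is the total degree $\deg F_g=v(g)-\val_v(\vartheta_g)$, where $v$ takes the value $-1$ on every $\hy_i$. Choose a finite complete rational fan on whose cones all these functions are linear. In each cone, the lattice points $g$ with $\vartheta_g\in\U(\Sigma)$ form a finitely generated monoid. Write such a point as a sum $g=\sum g_i$ of generators. Then $\prod\vartheta_{g_i}-\vartheta_g$ is a sum of theta functions $\vartheta_h$ with $x^h=x^g\hy^e$ and $0\neq e\geq0$. By positivity, each of them lies in $\U(\Sigma)$ and satisfies $\deg F_h<\sum\deg F_{g_i}=\deg F_g$. Induction on $\deg F_g$ gives finite generation.

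\emph{Step 5: the original seed.} If $\Sigma$ has full rank, then $\U^\circ(\Sigma)$ is spanned by theta functions, by (T1). The same holds if $\Sigma$ is locally acyclic, because $\U^\circ(\Sigma)$ is then generated by cluster variables and inverses of frozen variables \cite{Mu2}. By (T2), $\U(\Sigma)$ is spanned by the theta functions that it contains. By positivity, each of these is the specialisation of an element of $\U(\Sigma^\pr)=\Sp(\Sigma^\pr)$. This completes the proof of (2).
\end{proof}

\begin{rmq}
The proof of \cite[Theorem 6.11]{ADS} treats closed curves as elements of the cluster algebra of the cut surface. With non-invertible coefficients this can fail, and the loop elements have to be adjoined. Take an annulus with three marked points on one boundary component and one on the other. Choose a triangulation in which an arc $\alpha$ separates a quadrilateral from a smaller annulus, and let $b,d$ be the other sides of the triangle on $\alpha$ in the quadrilateral. The arc used in Lemma \ref{lem:loop} specialises at $x_\alpha=1$ to $x_bx_dL_\gamma+x_b^2+x_d^2$. Give the two bridging arcs degree $1$, the boundary arc of the second component degree $2$, and all other arcs degree $0$. The degree $0$ part of the target is the cluster algebra of the quadrilateral, which does not contain this element.
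\end{rmq}

\section{Absorbing seeds}\label{sec:absorbing}

Consider the following conditions on $\Sigma$.
\begin{enumerate}
\item[(S1)] For every extension $\hS$ with one new vertex, $\sigma$ is a rooted cluster morphism $\A(\hS)\to\A(\Sigma)$.
\item[(S2)] The seed $\Sigma$ is absorbing.
\item[(S3)] We have $\A(\Sigma)=\U(\Sigma)$.
\end{enumerate}
By Lemma \ref{lem:basic}, (S3) implies (S2), which implies (S1).

\subsection{Seeds of rank two}

\begin{theorem}\label{thm:ranktwo}
Let $\Sigma$ have two exchangeable vertices, joined by $n\geq2$ arrows, and arbitrary frozen vertices. Then each of (S1), (S2) and (S3) holds if and only if $\Sigma$ is mutation-equivalent to an acyclic seed.
\end{theorem}

\begin{proof}
The seeds $\Sigma_k$, for $k\in\Z$, have exchangeable variables $z_k,z_{k+1}$, and
$$z_{k-1}z_{k+1}=P_kz_k^n+Q_k$$
with coprime frozen monomials $P_k,Q_k$. The seed $\Sigma_k$ is acyclic exactly when $G_k=\gcd(Q_k,Q_{k+1})$ equals $1$.

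Suppose that $\Sigma_1$ is acyclic. The monomials in $z_0,z_1,z_2,z_3$ which contain neither $z_0z_2$ nor $z_1z_3$ form a basis of $\U^\circ(\Sigma)$ over the Laurent ring in the frozen variables \cite{BFZ}. Let $p$ be frozen; by symmetry we may assume $p\nmid Q_2$. Order terms by their degree in $z_2$, and then in $z_1$. Modulo $p$, the lowest exponent of $z_3$ is $(-1,0)$, and that of $z_0$ is $(0,-1)$ or $(n,-1)$. So the basis elements have distinct lowest exponents, and remain independent modulo $p$. The coordinates of an element of $\U(\Sigma)$ therefore have no pole along $p$. This proves (S3).

Suppose now that no $\Sigma_k$ is acyclic; in particular $Q_k\neq1$ for all $k$. By Lemma \ref{lem:E}, it suffices to find $k$ such that the element \eqref{eq:E} of $\Sigma_k$, namely
\begin{equation}\label{eq:Ek}
E_k=\frac{Q_k\,z_{k+2}+P_kQ_{k+1}\,z_k^{n-1}}{G_k\,z_{k+1}},
\end{equation}
is not in $\A(\Sigma)$.

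For a frozen variable $p$, let $s_k$ be its exponent in $Q_k/P_k$. Matrix mutation gives
$$s_{k-1}+s_{k+1}=n\max(s_k,0).$$
We ignore the variables for which $s=0$. Call $p$ \emph{imaginary} if all $s_k$ are positive, and \emph{real} otherwise. For real $p$, the sequence contains four consecutive terms $b,-a,-b,a$ with $a,b\geq0$, and it is positive and increases away from them. Its negative terms thus occupy an interval $[l_p,r_p]$ with one or two elements, and $p\nmid G_k$ exactly when $r_p-2\leq k\leq l_p+1$. Put $r=\max r_p$ and $l=\min l_p$, over the real variables. Our hypothesis says that there is an imaginary variable, or that $r-l\geq4$.

Fix $K$ larger than every $r_p$. Let $\varphi$ be the ring homomorphism on $\U(\Sigma)$ which expands in $\Sigma_K$ and sets all frozen variables to $0$. Write $z^m$ for Laurent monomials in $z_K,z_{K+1}$, and define $m_k\in\Z^2$ by
$$m_K=(1,0),\qquad m_{K+1}=(0,1),\qquad m_{k-1}+m_{k+1}=nm_k.$$
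The exchange relations give $\varphi(z_k)=z^{m_k}$ whenever $k\geq r_p$ for all real $p$.

Now set just one variable $p$ to $0$, and the other frozen variables to $1$. If $p$ is imaginary, $z_k$ becomes $z^{m_k}$ for all $k$. If $p$ is real, solving the exchange relations downwards from $K$ shows that $z_k$ becomes $z^{m_k}$ for $k>l_p$, and $z^{-m_{k+2}}$ for $k<r_p$. In the remaining case $k=l_p=r_p$, it becomes the sum of these two monomials. By positivity, the support of $\varphi(z_k)$ lies in the intersection of these supports over all $p$.

Suppose first that there is an imaginary variable. Then $\varphi(\A(\Sigma))$ is supported in the monoid generated by the $m_k$. Let $\rho\geq1$ be a root of $\rho^2-n\rho+1$, and let $\ell$ be the linear form with $\ell(m_k)=\rho^{-k}$. It is positive on the non-zero elements of this monoid. Each sequence $s$ is eventually non-decreasing, so $G_k=Q_k$ for large $k$. By \eqref{eq:Ek}, $\varphi(E_k)$ then contains the non-zero exponent $m_{k+2}-m_{k+1}$, on which $\ell\leq0$. Hence $E_k\notin\A(\Sigma)$.

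Otherwise $r-l\geq4$. Then $\varphi(z_{r-1})=0$, and $\varphi(\A(\Sigma))$ is supported in the monoid generated by the $m_k$ with $k\geq r$ and the $-m_k$ with $k\leq r-2$. The shape of the sequences $s$ shows that $Q_{r-1}$ divides $Q_r$, so $\varphi(E_{r-1})=z^{m_{r+1}-m_r}$. The form $\det(m_r,-)$ takes the value $0$ on $m_r$, the value $1$ on $m_{r+1}$, and values at least $2$ on the other generators. So the elements of the monoid on which it equals $1$ are the $m_{r+1}+am_r$ with $a\geq0$. Hence $E_{r-1}\notin\A(\Sigma)$.
\end{proof}

\subsection{Seeds of finite mutation type}

\begin{theorem}\label{thm:finite}
Suppose that the principal part of $\Sigma$ is connected, mutation-finite and not of type $X_6$. Suppose also that $\Sigma$ has full rank or is locally acyclic. Then (S1), (S2) and (S3) are equivalent.
\end{theorem}

\begin{proof}
By the classification in \cite{FST}, $\Sigma$ is covered by Theorem \ref{thm:ranktwo}, or is of surface type, of type $E$ or of type $X_7$. Assume (S1). In surface type and in type $E$, Lemma \ref{lem:loop} gives $\mathcal L\subset\A(\Sigma)$. Theorem \ref{thm:hull} then excludes closed surfaces with one puncture and yields (S3).

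It remains to see that (S1) never holds in type $X_7$. This class consists of two quivers \cite{DO}. The first is a union of three triangles $c\to a_i\rightrightarrows b_i\to c$. The kernel of its matrix is spanned by the vector with entry $2$ at $c$ and $1$ elsewhere. For the second, the kernel is spanned by $(1,\dots,1)$. Grade the first by its kernel vector, with frozen variables in degree $0$. A mutation changes only one degree, and the degree vector stays in the kernel. So all exchangeable cluster variables have positive degree. The element \eqref{eq:E} of a double arrow has degree $0$ and is not a polynomial in the frozen variables. It is thus outside $\A(\Sigma)$, and Lemma \ref{lem:E} applies.
\end{proof}

\subsection{Quivers with large multiplicities}

\begin{theorem}\label{thm:large}
Let $\Sigma$ be coefficient-free with $n$ vertices. Suppose that $M\leq|b_{ij}|\leq N$ for all $i\neq j$, where $M$ and $N$ are positive integers with $8nN<M^2$. Then each of (S1), (S2) and (S3) holds if and only if $\Sigma$ is acyclic.
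\end{theorem}

For fixed $n$, the proportion of quivers with multiplicities at most $N$ which satisfy this hypothesis tends to $1$ as $N\to\infty$: take $M=\lceil3\sqrt{nN}\rceil$.

\begin{proof}
An acyclic seed without coefficients satisfies (S3) \cite{Mu2}. Suppose that $\Sigma$ is not acyclic, so that $n\geq3$ and $M>24$. Its strongly connected components are linearly ordered. After some mutations at sinks, the last component $C$ has more than one vertex. Then $C$ contains a cycle $1\to2\to3\to1$, and all arrows between $C$ and its complement $D$ point towards $C$. We show that the element $E$ attached to $1\to2$ is not in $\A(\Sigma)$.

\emph{Step 1: the quivers.} This is a variant of Warkentin's argument for forks \cite{W}. Call a mutation at $k$ \emph{expanding} if $b'_{ij}\geq b_{ik}b_{kj}/2$ for every path $i\to k\to j$. Such a mutation keeps all multiplicities at least $M$. We claim that, in a sequence with no immediate repetition, every mutation is expanding.

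Call an oriented triangle \emph{balanced} if each of its multiplicities is at most half the product of the other two. Initially all oriented triangles are balanced, and mutations at sources and sinks do not affect them. So the first mutation at a vertex $r$ which is neither a source nor a sink is expanding. After it, the arrows between the two sides of $r$ all point one way. Hence the oriented triangles avoiding $r$ lie on one side, are unchanged, and are balanced.

Suppose that we are in this situation, and let $k\neq r$. Then $k$ is neither a source nor a sink. In an oriented triangle through $k$ and $r$, the largest multiplicity is opposite to $r$, hence incident with $k$. The other oriented triangles through $k$ are balanced. So $\mu_k$ is expanding. Afterwards, an oriented triangle avoiding $k$ lies on one side of $k$ and is unchanged. It cannot have the form $r\to j\to i\to r$, since before the mutation we had $j\to k\to r$ or $r\to k\to i$. It is therefore balanced, and the claim follows by induction.

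\emph{Step 2: the cluster variables.} View them as Laurent polynomials in $x_C$ over $R=\Z[x_D^{\pm1}]$, and let $w$ denote the lowest total degree in $x_C$. For $l\in C$, let $U_l$ and $V_l$ be the parts in $x_C$ of the initial exchange monomials given by the arrows into $l$ and out of $l$. Both have degree at least $M$.

Follow a sequence with no immediate repetition. As long as we mutate in $D$, the row of arrows from $k\in D$ to $C$ is the combination of the initial rows given by the $c$-vector of $k$. By sign-coherence \cite{DWZ}, these arrows all point one way. So the subquiver on $C$ does not change, and the new variables lie in $R[x_C]$ and have $w=0$. The first mutation at a vertex $l\in C$ produces a variable
\begin{equation}\label{eq:first}
\frac{fU_l+f'V_l}{x_l},\qquad f,f'\in R[x_C].
\end{equation}
It has $w\geq M-1$, the largest value in its cluster.

Suppose that the latest variable $x_r$ has the largest value of $w$ in its cluster, and that all values are non-negative. Mutate at $k\neq r$, say with $k\to r$. One exchange monomial is divisible by $x_r^M$. The other is divisible by $\prod_{r\to j}x_j^{b_{jk}}$, where $b_{jk}\geq Mb_{rj}/2$ by Step 1. The previous exchange relation gives $\sum_{r\to j}b_{rj}w(x_j)\geq w(x_r)$. Hence $w(x_k')\geq(M/2-1)\,w(x_r)$. The case $r\to k$ is symmetric. So every variable produced after \eqref{eq:first} has $w\geq(M/2-1)(M-1)\geq M^2/4$.

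\emph{Step 3: the obstruction.} The element $E$ contains the monomial $\xi=\operatorname{lcm}(U_1,V_2)/(x_1x_2)$, of degree at most $2nN<M^2/4$. If $E\in\A(\Sigma)$, then $\xi$ occurs in a product of cluster variables. By Step 2, this product consists of elements of $R[x_C]$ and of $t<M$ variables of the form \eqref{eq:first}. So $\xi$ is a monomial times $t$ factors of the form $U_l/x_l$ or $V_l/x_l$.

A variable which occurs in one of these numerators has exponent at least $M-t>0$ in $\xi$. Thus no numerator contains $x_1$ or $x_2$, and the factors $U_1/x_1$ and $V_2/x_2$ both occur. The exponent of $x_3$ in $\xi$ is then at least $b_{31}+b_{23}-t>\max(b_{31},b_{23})$, contrary to the definition of $\xi$. So $E\notin\A(\Sigma)$, and (S1) fails by Lemma \ref{lem:E}.
\end{proof}

\subsection{Absorbing seeds in general}

The strongest statement one could hope for is that $\Sp(\Sigma)=\U(\Sigma)$ for every seed of full rank. Theorem \ref{thm:hull}(3) disproves it. The equivalence of (S1), (S2) and (S3) nevertheless holds for those counterexamples. We have not proved it for $X_6$, for general mutation-infinite seeds, or for all surface seeds without a hypothesis on the rank.

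\begin{prob}\label{prob}
Does every absorbing seed satisfy $\A(\Sigma)=\U(\Sigma)$? Does $\Sp(\Sigma)=\U(\Sigma)$ hold for every seed of full rank with a reddening sequence?
\end{prob}

\begin{thebibliography}{BMRRT}

\bibitem[ADS]{ADS} I.~Assem, G.~Dupont and R.~Schiffler, \emph{On a category of cluster algebras}, arXiv:1201.5986. Numbering refers to the 2012 preprint.

\bibitem[BKL]{BKL} M.~Barot, D.~Kussin and H.~Lenzing, \emph{The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

\bibitem[BMRRT]{BMRRT} A.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006).

\bibitem[BMS]{BMS} E.~Bucher, J.~Machacek and M.~Shapiro, \emph{Upper cluster algebras and choice of ground ring}, arXiv:1802.04835.

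\bibitem[CZ]{CZ} W.~Chang and B.~Zhu, \emph{On rooted cluster morphisms and cluster structures in $2$-Calabi--Yau triangulated categories}, arXiv:1410.5702.

\bibitem[CMMM]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem[DF]{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015).

\bibitem[DO]{DO} H.~Derksen and T.~Owen, \emph{New graphs of finite mutation type}, Electron. J. Combin. \textbf{15} (2008).

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[FST]{FST} A.~Felikson, M.~Shapiro and P.~Tumarkin, \emph{Skew-symmetric cluster algebras of finite mutation type}, J. Eur. Math. Soc. \textbf{14} (2012).

\bibitem[FT]{FT} S.~Fomin and D.~Thurston, \emph{Cluster algebras and triangulated surfaces II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018).

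\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem[GSV]{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Weil--Petersson forms}, Duke Math. J. \textbf{127} (2005).

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[HLY]{HLY} M.~Huang, F.~Li and Y.~Yang, \emph{On structure of cluster algebras of geometric type I}, arXiv:1509.01050.

\bibitem[LLM]{LLM} K.~Lee, L.~Li and M.~Mills, \emph{A combinatorial formula for certain elements of upper cluster algebras}, SIGMA \textbf{11} (2015).

\bibitem[LP]{LP} F.~Li and J.~Pan, \emph{Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes}, arXiv:2201.01440.

\bibitem[Ma]{Ma} T.~Mandel, \emph{Theta bases are atomic}, Compos. Math. \textbf{153} (2017).

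\bibitem[MQ]{MQ} T.~Mandel and F.~Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[Mi]{Mi} M.~Mills, \emph{Maximal green sequences for quivers of finite mutation type}, Adv. Math. \textbf{319} (2017).

\bibitem[Mu1]{Mu1} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013); arXiv:1111.4468.

\bibitem[Mu2]{Mu2} G.~Muller, \emph{$\A=\U$ for locally acyclic cluster algebras}, SIGMA \textbf{10} (2014).

\bibitem[Mu3]{Mu3} G.~Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016).

\bibitem[MSW]{MSW} G.~Musiker, R.~Schiffler and L.~Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. \textbf{149} (2013).

\bibitem[Pl]{Pl} P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem[Q1]{Q1} F.~Qin, \emph{Bases for upper cluster algebras and tropical points}, arXiv:1902.09507.

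\bibitem[Q2]{Q2} F.~Qin, \emph{Applications of the freezing operators on cluster algebras}, arXiv:2407.03186.

\bibitem[SS]{SS} G.~Schrader and A.~Shapiro, \emph{On $b$-Whittaker functions}, arXiv:1806.00747.

\bibitem[W]{W} M.~Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, Technische Universit\"at Chemnitz, 2014.

\end{thebibliography}

\end{document}
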